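\documentclass[oneside,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the regularity of the entropy of\\ Japanese continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(\alpha)$ be the entropy of Nakada's $\alpha$-continued fraction map. We determine the modulus of continuity of $h$ up to absolute constants: on $[\alpha,2\alpha]$, for $\delta\le\alpha\le\frac13$, it is $\delta\log(1/\delta)/(\alpha\log^3(1/\alpha))$. We show that $h$ is absolutely continuous on $[0,1]$, and that $\pi^2/(3h(\alpha))=\log(1/\alpha)-1+\frac72\alpha+O(\alpha^2\log(1/\alpha))$, with an optimal error term. Near each parameter, $h$ is either piecewise analytic or exactly log-Lipschitz. Finally, we characterize the points where $h$ is differentiable. Those near which $h$ is not piecewise analytic form a nonempty set of Hausdorff dimension zero.
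\end{abstract}

\section{Introduction}

For $\alpha\in(0,1]$, the \emph{Japanese continued fraction} map of Nakada \cite{Nak} acts on $[\alpha-1,\alpha]$ by $T_\alpha(0)=0$ and
\[
T_\alpha(x)=\left|\frac1x\right|-\left\lfloor\left|\frac1x\right|+1-\alpha\right\rfloor .
\]
It has a unique absolutely continuous invariant probability measure $\mu_\alpha$. This measure is ergodic, and its entropy is given by Rohlin's formula $h(\alpha)=\int\log|T_\alpha'|\,d\mu_\alpha$ (see \cite{LM,Ti}). With $g=\frac{\sqrt5-1}2$ one has \cite{Nak,MCM,KSS}
\begin{equation}\label{known}
h(\alpha)=\frac{\pi^2}{6\log(1+\alpha)}\ \text{ on }[g,1],\qquad h(\alpha)=\frac{\pi^2}{6\log(1+g)}\ \text{ on }[g^2,g],
\end{equation}
and the second value is the maximum of $h$ \cite{Nak2}.

The main theorem of Luzzi and Marmi \cite{LM} states that $h$ is continuous on $(0,1]$ and tends to $0$ at the origin. Their proof of continuity had a gap, and complete proofs were given by Kraaikamp, Schmidt and Steiner \cite{KSS} and by Tiozzo \cite{Ti}. Tiozzo showed that on each interval $[\varepsilon,1]$ the entropy is H\"older continuous of every exponent $s<\frac12$. As far as we know, this is the best modulus of continuity obtained so far. The logarithmic rate at which $h$ tends to $0$ is due to Nakada and Natsui \cite{NN}.

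The fine structure of $h$ is governed by the \emph{bifurcation set}
\[
\E=\{t\in(0,1)\;:\;G^jt\ge t\ \text{ for all }j\ge1\},
\]
where $G$ is the Gauss map. It has Lebesgue measure zero, and the components of $(0,1)\setminus\E$ are called \emph{matching intervals} \cite{CT1,BCIT,KSS}. On each of them $h$ is increasing, constant or decreasing according to the sign of an integer, the \emph{matching index} \cite{NN,CT1}. Intervals of index $0$ are called \emph{neutral}. Carminati and Tiozzo \cite{CT2} classified the local monotonic behaviour of $h$, and found a set of Hausdorff dimension $1$ near whose points all three behaviours occur.

\medskip
The paper is organized as follows.

In \S\,\ref{modulus} we find the exact order of the modulus of continuity of $h$, uniformly down to $\alpha=0$. It contains the factor $\delta\log(1/\delta)$ that is familiar from the perturbation theory of expanding maps \cite{Ke}. We also prove absolute continuity on $[0,1]$, and we expand $h$ at the origin up to the order at which oscillations appear. The proofs use a formula for $h$ in which the parameter enters only as the size of a hole for the Gauss map. They do not use the earlier continuity results.

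In \S\,\ref{local} we show that near every parameter $h$ is either piecewise analytic or no better than log-Lipschitz.

In \S\,\ref{diff} we decide where $h$ is differentiable. One might expect that this happens only where $h$ is analytic. This turns out to be false, but only on a set of dimension zero.

Two auxiliary lemmas are proved in the Appendix.

\section{Modulus of continuity of the entropy}\label{modulus}

For $0<\delta\le\alpha\le\frac13$ let
\[
\omega(\alpha,\delta)=\max\{|h(x)-h(y)|\;:\;x,y\in[\alpha,2\alpha],\ |x-y|\le\delta\}.
\]
This section is devoted to the following result.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for $0<\delta\le\alpha\le\frac13$,
\[
\frac1C\,\frac{\delta\log(1/\delta)}{\alpha\log^3(1/\alpha)}\le\omega(\alpha,\delta)\le C\,\frac{\delta\log(1/\delta)}{\alpha\log^3(1/\alpha)} .
\]
\item[(ii)] The function $h$, extended by $h(0)=0$, is absolutely continuous on $[0,1]$.
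\item[(iii)] As $\alpha\to0$,
\[
\frac{\pi^2}{3h(\alpha)}=\log\frac1\alpha-1+\frac72\,\alpha+O\Big(\alpha^2\log\frac1\alpha\Big).
\]
The remainder divided by $\alpha^2\log(1/\alpha)$ has no limit.
\end{enumerate}
\end{theorem}

By (i) and (\ref{known}), $h$ is log-Lipschitz on each $[\varepsilon,1]$. In particular it is H\"older continuous there of every exponent $s<1$.

It will be convenient to work with
\[
A(\alpha)=\frac{\pi^2}{6h(\alpha)} .
\]
By \cite{KSS}, this is the mass of the planar natural extension of $T_\alpha$, but we shall not need that fact.

\subsection{Notations}

\subsubsection{Words and cylinders}
The partial quotients, or \emph{digits}, of an irrational $x\in(0,1)$ are denoted by $a_i(x)$. For a word $S=(b_1,\dots,b_n)$ of positive integers we write $|S|=n$ and
\[
S\cdot x=[0;b_1,\dots,b_{n-1},b_n+x]=\frac{p+p'x}{q+q'x},\qquad C(S)=S\cdot(0,1).
\]
The cylinder $C(S)$ has length $1/(q(q+q'))$, and
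\begin{equation}\label{q}
\max\Big(2^{(n-1)/2},\prod b_i\Big)\le q\le\prod(b_i+1).
\end{equation}
We use \emph{bounded distortion} in the following form. If $t$ is uniformly distributed in $C(S)$, then $x=G^nt$ has density
\begin{equation}\label{dist}
\frac{1+y}{(1+xy)^2}\in\Big[\frac12,2\Big],\qquad y=\frac{q'}q .
\end{equation}
Put
\[
\sigma(S)=\sum_{i=1}^n(-1)^{i-1}(b_i-2),\qquad \sigma_n(x)=\sigma(a_1(x),\dots,a_n(x)).
\]
Then $\sigma(SS')=\sigma(S)+(-1)^{|S|}\sigma(S')$.

\subsubsection{Exit times}
For $t\in(0,1]$ and irrational $x$ let
\[
k_t(x)=\min\{j\ge0:G^jx<t\},\qquad s_t(x)=\sigma_{k_t(x)}(x).
\]
For irrational $t\notin\E$ let $k(t)=k_t(t)$ and $\iota(t)=s_t(t)$. The digits that occur in $s_t$ are at most $1/t$, so
\begin{equation}\label{sbound}
|s_t(x)|\le k_{t_0}(x)/t_0\qquad(t\ge t_0).
\end{equation}
Moreover
\begin{equation}\label{cocycle}
\iota(t)=\sigma_n(t)+(-1)^ns_t(G^nt)\qquad\text{if }k(t)\ge n.
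\end{equation}

The next lemma rephrases the description of matching intervals in \cite{CT1,KSS}, and shows that $\iota$ is the matching index of \cite{CT2}. A short proof is in Appendix \ref{app:matching}.

\begin{lemma}\label{matching}
Let $t\notin\E$ be irrational and let $S$ be the word of its first $k(t)$ digits. Then $[0;\overline S]\in\E$, and $k=|S|$ at all irrational points between $[0;S]$ and $[0;\overline S]$.

On $(g,1)$ we have $\iota=-1$. Every other matching interval has the form $([0;\overline{S_1}],[0;\overline{S_0}])$, where $S_0$ and $S_1$ are the expansions of even and odd length of one rational number. On this interval $\iota=\sigma(S_0)=\sigma(S_1)$.
\end{lemma}

\subsubsection{Perron--Frobenius operator}
Let $Pf(x)=\sum_{b\ge1}(b+x)^{-2}f(1/(b+x))$, and let $\rho(x)=1/(1+x)$, so that $P\rho=\rho$. Split $P=P_t+H_t$, where $H_tf=P(\one_{[0,t)}f)$. A telescoping sum gives
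\begin{equation}\label{phi}
\varphi_t(x):=H_t\rho(x)=\frac1{b_0+x}\in\Big[\frac t2,t\Big],\qquad b_0=\min\{b\ge1:b+x>1/t\}.
\end{equation}
Hence $P_t\rho=\rho-\varphi_t\le(1-t/2)\rho$, and
\begin{equation}\label{tail}
\int_{\{k_t\ge n\}}\rho\,dx=\int_0^1P_t^n\rho\,dx\le(1-t/2)^n .
\end{equation}
In particular $k_t$ and $s_t$ belong to $L^2$. Define
\[
\Phi_t=\sum_{j\ge0}(-1)^jP_t^j\rho=\sum_{j\text{ even}}P_t^j\varphi_t,\qquad w(t)=\Phi_t(t).
\]
The function $\Phi_t$ is the only bounded solution of $(1+P_t)\Phi_t=\rho$. Since $P_t\varphi_t\le tP1\le2t\le4\varphi_t$, we have $0\le P_t\Phi_t\le4\Phi_t$. Thus $\rho/5\le\Phi_t\le\rho$, and
\begin{equation}\label{w}
\tfrac1{10}\le w(t)\le1\qquad(0<t\le1).
\end{equation}

\subsection{A formula for the entropy and for its derivative}

The first step is to read the orbits of $T_\alpha$ along those of $G$. Conversions of this kind appear in \cite{NN}, \cite[\S4]{KSS} and \cite{DKS}.

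\begin{proposition}\label{formula}
For every $\alpha\in(0,1]$,
\[
A(\alpha)=\int_0^1(1+s_\alpha)\rho\,dx=\log2+\int_\alpha^1(a_1(x)-2)\Phi_\alpha(x)\,dx .
\]
\end{proposition}

\begin{proof}
For $y\in[0,1)$ put $\hat y=y$ if $y<\alpha$, and $\hat y=y-1$ otherwise. Then $T_\alpha(x)=\hat z$, where $z$ is the fractional part of $1/|x|$.

Let $y$ be irrational, and write $y_n=G^ny$ and $a=a_1(y)$. If $y<\alpha$, then $T_\alpha\hat y=\hat y_1$. If $y\ge\alpha$, then $1/|\hat y|=1+1/(a-1+y_1)$. For $a=1$ this gives $T_\alpha\hat y=\hat y_2$. For $a\ge2$ it gives $T_\alpha\hat y=\hat z$ with $z=1/(a-1+y_1)>\alpha$. By induction on $a$,
\[
T_\alpha^a\hat y=\hat y_2\qquad(y\ge\alpha).
\]

Suppose that $y_m,\dots,y_{m+k-1}\ge\alpha>y_{m+k}$ with $k\ge0$, and put $b_i=a_{m+i}(y)$. Then $T_\alpha$ takes $\hat y_m$ to $\hat y_{m+k+1}$ in $b_1+b_3+\dots+b_k$ steps if $k$ is odd, and in $b_1+b_3+\dots+b_{k-1}+1$ steps if $k$ is even. In both cases the number of steps is
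\[
k+1+\sum_{i\le k,\ i\text{ odd}}(b_i-2)=\sum_{j=0}^k\big(1+s_\alpha(y_{m+j})\big).
\]
Consequently, whenever $y_{n-1}<\alpha$,
\[
T_\alpha^{\tau_n}\hat y=\hat y_n,\qquad\text{where }\tau_n=\sum_{m<n}(1+s_\alpha(y_m)).
\]
If the orbit of $y$ avoids $\alpha$, this identity holds with the same $\tau_n$ near $y$, so $|(T_\alpha^{\tau_n})'(\hat y)|=|(G^n)'(y)|$.

We now apply Birkhoff's theorem to both maps. For $y$ in a set of positive measure there are infinitely many such $n$, and along them
\[
\frac{\log|(G^n)'(y)|}{\tau_n}\to h(\alpha),\qquad
\frac{\log|(G^n)'(y)|}n\to\frac{\pi^2}{6\log2},\qquad
\frac{\tau_n}n\to\int_0^1\frac{(1+s_\alpha)\rho}{\log2}\,dx .
\]
This proves the first equality. For the second, integrate term by term the series
\begin{equation}\label{series}
s_\alpha(x)=\sum_{k\ge1}(-1)^{k-1}(a_k(x)-2)\,\one\Big[\min_{0\le j<k}G^jx\ge\alpha\Big].
\end{equation}
This is allowed by (\ref{tail}), and the $k$-th term gives $(-1)^{k-1}\int_\alpha^1(a_1-2)P_\alpha^{k-1}\rho\,dx$.
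\end{proof}

Within a single matching interval, the next formula corresponds to those of \cite{NN} and \cite[Theorem 6]{KSS}. What matters here is that it holds across $\E$.

\begin{proposition}\label{derivative}
For $0<\alpha<\beta\le1$,
\[
A(\alpha)-A(\beta)=\int_\alpha^\beta w(t)\,\iota(t)\,dt,
\]
and the integral converges absolutely.
\end{proposition}

\begin{proof}
By (\ref{series}),
\[
A(\alpha)-A(\beta)=\sum_{k\ge1}(-1)^{k-1}\int_0^1(a_k(x)-2)\,\one\Big[\alpha\le\min_{0\le j<k}G^jx<\beta\Big]\rho(x)\,dx .
\]
By (\ref{tail}), the sum stays finite when signs are dropped. For almost every $x$ the minimum is attained at only one index $j$. Put $t=G^jx$ and $i=k-j\ge1$. The conditions on $x$ become
\[
t\in[\alpha,\beta),\qquad x,Gx,\dots,G^{j-1}x\ge t,\qquad k(t)\ge i .
\]
Changing variables from $x$ to $t$ on each cylinder of rank $j$, we see that the pair $(i,j)$ contributes
\[
\int_\alpha^\beta(-1)^j(P_t^j\rho)(t)\cdot(-1)^{i-1}(a_i(t)-2)\,\one[k(t)\ge i]\,dt .
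\]
The sum over $j$ of the first factor is $w(t)$, and the sum over $i$ of the second is $\iota(t)$.
\end{proof}

\subsection{Behaviour of the entropy when $\alpha\to0$}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(iii)}]
We work in the space $BV[0,1]$, with norm $\|f\|=\sup|f|+\Var f$. The operator $\widetilde Pf=P(\rho f)/\rho$ fixes the constants, preserves $\int f\rho\,dx$, and satisfies $\Var\widetilde Pf\le\frac12\Var f$ (Iosifescu; see \cite[\S2.1]{IK}). So $1+\widetilde P$ is invertible on $BV$, and $R=(1+P)^{-1}$ is bounded.

Only terms with $b>1/\alpha-1$ occur in $H_\alpha f$, and each has norm $O(b^{-2}\|f\|)$. Thus $\|H_\alpha\|=O(\alpha)$, and $(1+P_\alpha)^{-1}=R+O(\alpha)$ for small $\alpha$.

Let $u=1-\rho^2$. Telescoping gives $Pu=\rho^2$ and $H_\alpha u=\varphi_\alpha^2$. In particular $(1+P)u=1$, and therefore
\[
(1+P_\alpha)(2\Phi_\alpha-\rho-\alpha u)=\varphi_\alpha-\alpha+\alpha\varphi_\alpha^2 .
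\]
Write $1/\alpha=N+\theta$, with $N$ an integer and $0\le\theta<1$. By (\ref{phi}),
\[
\varphi_\alpha=\frac\alpha{1+\alpha\psi_\theta},\qquad\psi_\theta(x)=x-\theta+\one_{[0,\theta]}(x).
\]
Hence, in $BV$,
\begin{equation}\label{Phi}
2\Phi_\alpha=\rho+\alpha u-\alpha^2R\psi_\theta+O(\alpha^3).
\end{equation}

We insert this in Proposition \ref{formula}, using $a_1=\sum_{n\ge1}\one_{(0,1/n]}$. The first term contributes
\begin{align*}
2\log2+\int_\alpha^1(a_1-2)\rho\,dx&=\log(N+1)-(N-2)\log(1+\alpha)\\
&=\log\frac1\alpha-1+\frac72\alpha+O(\alpha^2).
\end{align*}
For the second term, $\int_0^tu\,dx=t^2/(1+t)$ gives
\[
\int_0^1(a_1-2)u\,dx=\sum_{n\ge1}\frac1{n(n+1)}-1=0.
\]
Since $u(x)\le2x$, it follows that $\int_\alpha^1(a_1-2)u\,dx=O(\alpha)$. So the remainder in (iii) equals
\begin{equation}\label{remainder}
e(\alpha)=-\alpha^2\int_\alpha^1(a_1-2)R\psi_\theta\,dx+O(\alpha^2),
\end{equation}
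which is $O(\alpha^2\log(1/\alpha))$.

Finally, $R\one_{[0,\theta]}=\one_{[0,\theta]}-RP\one_{[0,\theta]}$ and $\|P\one_{[0,\theta]}\|=O(\theta)$. Thus $R\psi_\theta=R\psi_0+\one_{[0,\theta]}+O(\theta)$ uniformly on $(0,1]$. Comparing $\theta=N^{-1/2}$ with $\theta=0$ in (\ref{remainder}), we obtain
\[
e\Big(\frac1{N+N^{-1/2}}\Big)-e\Big(\frac1N\Big)=-\frac{\log N}{2N^2}+O\Big(\frac1{N^2}\Big).
\]
So $e(\alpha)/(\alpha^2\log(1/\alpha))$ has no limit.
\end{proof}

The function $A$ is positive, and it is continuous by Proposition \ref{derivative}. So (iii) shows that $A\asymp\log(1/\alpha)$ on $[\alpha,2\alpha]$, uniformly for $\alpha\le\frac13$. Let $\omega_A$ be defined like $\omega$, with $A$ in place of $h$. Then Theorem \ref{main}(i) is equivalent to
\begin{equation}\label{goal}
\omega_A(\alpha,\delta)\asymp\frac{\delta\log(1/\delta)}{\alpha\log(1/\alpha)} .
\end{equation}
In the rest of this section all constants are absolute.

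\subsection{Upper bound and absolute continuity}

For $N\ge2$ define
\[
M_N(x)=\max\{|\sigma_m(x)|\;:\;m\ge0,\ a_1(x),\dots,a_m(x)\le N\}.
\]

\begin{lemma}[Maximal inequality]\label{maximal}
There is a constant $C_0$ such that $\int_0^1M_N\,dx\le C_0N$ for all $N\ge2$.
\end{lemma}

The proof is in Appendix \ref{app:maximal}. Ignoring the signs in $\sigma_m$ would only give $N\log N$, which is not enough for (ii).

\begin{proof}[\textbf{Proof of the upper bound in (\ref{goal}) and of Theorem \ref{main}(ii)}]
Let $N=\lfloor1/\alpha\rfloor$, and let $K\subset[\alpha,2\alpha]$ be an interval of length at most $\delta$. For each irrational $t\in K$ take the largest cylinder that contains $t$ and has length at most $\delta$. Two such cylinders are equal or disjoint, so their total length is at most $3\delta$.

Let $C(b_1,\dots,b_n)$ be one of them. All the digits that occur in $\iota(t)$ are at most $N$. Hence, for almost every $t$ in its intersection with $K$,
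\[
|\iota(t)|\le\sum_{i=1}^n\min(b_i,N)+M_N(G^nt).
\]
We have $\min(b,N)\le N\log(b+1)/\log(N+1)$. By maximality, the word $(b_1,\dots,b_{n-1})$ has $q^2<1/\delta$, so (\ref{q}) gives $\prod_{i<n}(b_i+1)\le2q^3\le2\delta^{-3/2}$. Since $\delta\le1/N$, the sum above is therefore $O(N\log(1/\delta)/\log N)$. By (\ref{dist}) and Lemma \ref{maximal}, the mean of $M_N(G^nt)$ on the cylinder is at most $2C_0N$. Thus
\begin{equation}\label{L1}
\int_K|\iota|\,dt\le C\,\delta\,\frac{N\log(1/\delta)}{\log N}.
\end{equation}
The upper bound follows from Proposition \ref{derivative} and (\ref{w}).

Proposition \ref{derivative} also shows that $h$ is locally absolutely continuous on $(0,1]$, with $h'=\pi^2w\iota/(6A^2)$ almost everywhere. Taking $\delta=\alpha$ in (\ref{L1}) gives
\[
\int_\alpha^{2\alpha}|h'|\,dt\le\frac C{\log^2(1/\alpha)} .
\]
This is summable over $\alpha=2^{-n}/3$, so $h'\in L^1(0,1)$. Since $h(\alpha)\to0$ as $\alpha\to0$, (ii) follows.
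\end{proof}

\subsection{Lower bound}

\begin{proof}[\textbf{Proof of the lower bound in (\ref{goal})}]
This time let $N=\lfloor1/\alpha\rfloor-1\ge2$, so that $[\frac1{N+1},\frac1N]\subset[\alpha,2\alpha]$. Put
\[
S=(N,1),\qquad v=[0;\overline S]<\tfrac12,\qquad K_m=S^m\cdot(v,1)\quad(m\ge1).
\]
By (\ref{dist}) and (\ref{q}), $|K_m|\ge\frac14|C(S^m)|\ge\frac18(2N+2)^{-2m}\ge N^{-9m}$.

For $t\in K_m$, the even iterates $t,G^2t,\dots,G^{2m}t$ increase, and the odd iterates between them exceed $\frac12$. Since $\sigma(S)=N-1$, (\ref{cocycle}) gives
\[
\iota(t)\ge m(N-1)-M_N(G^{2m}t).
\]
By (\ref{w}), (\ref{dist}) and Lemma \ref{maximal}, there are constants $m_0$ and $c>0$ such that
\[
\int_{K_m}w\iota\,dt\ge\Big(\frac{m(N-1)}{10}-8C_0N\Big)|K_m|\ge c\,mN|K_m|\qquad(m\ge m_0).
\]

Take $m=\lfloor\log(1/\delta)/(9\log N)\rfloor$, and suppose first that $m\ge m_0$. Then $|K_m|\ge\delta$, and we may divide $K_m$ into equal intervals of length between $\delta/2$ and $\delta$. On one of them $A$ decreases by at least $c\,mN\delta/2$, which is the required bound.

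If $m<m_0$, it suffices to show that $\omega_A(\alpha,\delta)\ge c'\delta/\alpha$. By (iii), there is $\alpha_0>0$ such that $A(\alpha)-A(2\alpha)\ge\frac14$ for $\alpha\le\alpha_0$. For these $\alpha$ we divide $[\alpha,2\alpha]$ into $\lceil\alpha/\delta\rceil$ equal parts. For $\alpha>\alpha_0$ the integer $N$ is bounded, and $\omega_A(\alpha,\delta)\ge\omega_A(\alpha,N^{-9m_0})$ is bounded below by the first case.
\end{proof}

\section{Local behaviour of the entropy}\label{local}

Let $\Sing\subset\E$ be the closure in $(0,1)$ of the set of right endpoints of the non-neutral matching intervals other than $(g,1)$.

\begin{theorem}\label{dichotomy}
The entropy is real analytic on the closure of each matching interval. Moreover, for $\alpha\in(0,1)$:
\begin{enumerate}
\item[(i)] If $\alpha\notin\Sing$, then near $\alpha$ the function $h$ is either analytic, or constant to the left of $\alpha$ and analytic to the right.
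\item[(ii)] If $\alpha\in\Sing$, then on every small neighbourhood of $\alpha$ the modulus of continuity of $h$ has exact order $\delta\log(1/\delta)$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

Smoothness on matching intervals was supported numerically in \cite{CMPT}, and is closely related to \cite[Theorems 6 and 7]{KSS}. We derive it from the following lemma.

\begin{lemma}\label{wreg}
The function $w$ has one-sided limits at every point of $(0,1)$, and is continuous except possibly at the purely periodic points of $\E$. On each matching interval it coincides with a function holomorphic in $\{\operatorname{Re}z>0\}$.
\end{lemma}

\begin{proof}
For any nonempty word $S'$, the inequality $S'\cdot t\ge t$ is equivalent to $t\le[0;\overline{S'}]$. Let $\beta(S)$ be the minimum of $[0;\overline{S'}]$ over the nonempty suffixes $S'$ of $S$, with $\beta(\varnothing)=1$. Expanding the operators $P_t^j$ gives
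\[
w(t)=\sum_S(-1)^{|S|}\,\one[t\le\beta(S)]\,f_S(t),\qquad f_S(z)=\frac1{(q+q'z)(q+p+(q'+p')z)} .
\]
Suppose that $t=\beta(S)=[0;\overline{S'}]$. Every iterate of $t$ has the form $S''\cdot t$ for a suffix $S''$ of $S'$, so it is at least $t$. Hence $\beta(S)$ is a purely periodic point of $\E$ when $S\ne\varnothing$. In particular, the indicator functions are constant on each matching interval.

For $\operatorname{Re}z\ge0$ and $t_0\in(0,1]$ we have $|f_S(z)|\le f_S(0)\le4f_S(t_0)$, and
\[
\sum_{\beta(S)\ge t_0}f_S(t_0)=\sum_j(P_{t_0}^j\rho)(t_0)<\infty .
\]
All the assertions follow by uniform convergence.
\end{proof}

\begin{proposition}\label{cusp}
Let $v\in\E$ be purely periodic, let $S$ be its shortest period of even length, and let $\lambda=(G^{|S|})'(v)$. If $\sigma(S)\ne0$, then as $\delta\to0^+$
\[
h(v+\delta)-h(v)\sim\frac{6h(v)^2}{\pi^2}\,\frac{\sigma(S)\,w(v^+)}{\log\lambda}\;\delta\log\frac1\delta .
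\]
\end{proposition}

\begin{proof}
The square of a word of odd length has $\sigma=0$. So $p=|S|$ is the minimal period of $v$, and $G^jv>v$ for $0<j<p$. Choose $z>v$ so close to $v$ that $[v,z]\subset C(S)$ and $G^jt>z$ for all $t\in[v,z]$ and $0<j<p$. The points $z_m=S^m\cdot z$ decrease to $v$, and $z_m-v\asymp|C(S^m)|\asymp\lambda^{-m}$.

For $t\in(z_{m+1},z_m)$ we have $k(t)\ge mp$. By (\ref{cocycle}) and (\ref{sbound}),
\[
|\iota(t)-m\sigma(S)|\le k_v(G^{mp}t)/v .
\]
By (\ref{dist}) and (\ref{tail}), the integral of the right-hand side over $(z_{m+1},z_m)$ is $O(\lambda^{-m})$. Summing over $m$ gives
\[
\int_v^{v+\delta}\Big|\iota(t)-\frac{\sigma(S)}{\log\lambda}\log\frac1{t-v}\Big|\,dt=O(\delta).
\]
We conclude by Proposition \ref{derivative}, Lemma \ref{wreg} and (\ref{w}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dichotomy}}]
On a matching interval $\iota$ is constant, so analyticity follows from Proposition \ref{derivative} and Lemma \ref{wreg}.

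Let $\alpha\notin\Sing$, and take a small open interval $U\ni\alpha$ disjoint from $\Sing$. A non-neutral matching interval that meets $U$ must extend to the right end of $U$, so there is at most one. On the rest of $U$ we have $\iota=0$ almost everywhere, and $h$ is constant there by Proposition \ref{derivative}. This proves (i).

Let $\alpha\in\Sing$. Every neighbourhood of $\alpha$ contains a right endpoint $v=[0;\overline{S_0}]$ with $\sigma(S_0)\neq0$. The word $S_0$ is a power of the shortest even period of $v$, so Proposition \ref{cusp} applies and gives the lower bound in (ii). The upper bound is contained in Theorem \ref{main}.
\end{proof}

\begin{remark}
By \cite[Theorem 3]{CT2}, a parameter at which $h$ does not have mixed monotonic behaviour is of one of three kinds: it lies in a matching interval, it lies inside an interval of constancy, or it is the left endpoint of a non-neutral interval with $h$ constant on its left. None of these belongs to $\Sing$. Together with Theorem \ref{dichotomy}(i), this shows that $\Sing$ is exactly the set of mixed parameters. That set has Hausdorff dimension $1$ \cite{CT2}.
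\end{remark}

\section{Points of differentiability}\label{diff}

\begin{theorem}\label{differentiability}
\begin{enumerate}
\item[(i)] Let $\alpha\in\E$. Then $h$ is differentiable at $\alpha$ if and only if the union of the neutral matching intervals has Lebesgue density $1$ at $\alpha$. In that case $h'(\alpha)=0$.
\item[(ii)] The set of points of $\Sing$ at which $h$ is differentiable has Hausdorff dimension $0$.
\item[(iii)] This set is not empty.
\end{enumerate}
\end{theorem}

\subsection{Exits and branchings}\label{exits}

Fix $\alpha=[0;a_1,a_2,\dots]\in\E$ and put $N=a_1$, so that $a_i\le N$ for all $i$. Constants may now depend on $\alpha$. Let
\[
S_n=(a_1,\dots,a_n),\qquad C_n=C(S_n),\qquad e_n=[0;\overline{S_n}].
\]
We have $|C_{n+1}|\asymp|C_n|$ and $\alpha\le G^n\alpha\le1/(1+\alpha)$. So $C_n$ is comparable to an interval centred at $\alpha$, and densities at $\alpha$ can be tested on the $C_n$.

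In this section $W$ denotes a possibly empty word with digits at most $N$. For a word $V$ that begins with $N$, put $D(V)=V\cdot(0,\frac1{N+1})$. On this interval $k\le|V|$, so it lies in a single matching interval. We write $\iota(V)$ for its index.

For fixed $n$, the intervals $D(S_nW)$ partition $C_n$ up to a null set. By (\ref{dist}), each of them occupies a proportion of $C_n$ that is bounded below in terms of $W$. Those with $|W|\ge L$ together occupy a proportion at most $(1-\frac1{N+1})^L$. Hence, for an integer $c$,
\begin{equation}\label{density}
\{\iota=c\}\text{ has density }1\text{ at }\alpha\iff\text{for each }W,\ \ \iota(S_nW)=c\text{ for all large }n.
\end{equation}

Define the set of \emph{exits}
\[
\NN=\{n\ge1:\ k(t)=n\text{ for some irrational }t\in C_n\}.
\]
It plays the role of the cutting times of kneading theory \cite{HK}. If $n\in\NN$, then by Lemma \ref{matching} we have $e_n\in\E$, and $k=n$ between $[0;S_n]$ and $e_n$. In particular
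\begin{equation}\label{exit}
k=n\ \text{ on }D(S_n),\qquad\iota(S_n)=\sigma_n(\alpha)\qquad(n\in\NN).
\end{equation}

Let
\[
B_n=\{t\in C_n:\ G^jt\ge t\text{ for }1\le j\le n\}.
\]
The functions $G^jt-t$ are monotone on $C_n$, so $B_n$ is an interval, and it contains $\E\cap C_n$. For $t\in C_n$, the inequality $G^nt\ge t$ is equivalent to $G^nt\ge e_n$. So for $n\in\NN$ the interval $G^nB_n$ has left endpoint $e_n$.

Call $n$ \emph{branching} if $B_n\not\subset C_{n+1}$.

\begin{lemma}\label{branch}
If $n$ is branching, then $n+1\in\NN$ or $n+2\in\NN$.
\end{lemma}

\begin{proof}
The interval $B_n$ contains the segment from $\alpha$ to an endpoint of $C_{n+1}$, and $k>n$ on this segment.

If the endpoint is $S_{n+1}\cdot0$, then $G^{n+1}t$ is close to $0$ for points $t$ of the segment near it. For these points $k(t)=n+1$.

If the endpoint is $S_{n+1}\cdot1$, then the segment contains points $t\in C_{n+2}$ arbitrarily close to $[0;S_{n+2}]<1/N$. For these, $G^{n+1}t$ is close to $1/a_{n+2}\ge1/N$ and $G^{n+2}t$ is close to $0$. So $k(t)=n+2$.
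\end{proof}

\subsection{Proof of Theorem \ref{differentiability}(i) and (ii)}

\begin{proof}[\textbf{The density condition is sufficient}]
By (\ref{density}) and (\ref{exit}), $\sigma_j(\alpha)=0$ for all but finitely many $j\in\NN$. For each exceptional $j$, the matching interval that contains $D(S_j)$ is not neutral, so by the density condition its closure does not contain $\alpha$. These finitely many intervals therefore miss $C_n$ for large $n$.

Let $n$ be large, and let $t\in C_n\setminus C_{n+1}$ be irrational and not in $\E$. If $j=k(t)\le n$, then $j\in\NN$ and $t$ lies in the same matching interval as $D(S_j)$. So $\iota(t)=0$.

If $k(t)>n$, then $t\in B_n$, so $n$ is branching. By Lemma \ref{branch}, one of $\sigma_{n+1}(\alpha)$, $\sigma_{n+2}(\alpha)$ vanishes, whence $|\sigma_n(\alpha)|\le2N$. By (\ref{cocycle}) and (\ref{sbound}),
\[
|\iota(t)|\le2N+(N+1)\,k_{1/(N+1)}(G^nt).
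\]

By (\ref{dist}) and (\ref{tail}) we get $\int_{C_n\setminus C_{n+1}}\iota^2=O(|C_n|)$. Summing over the subsequent cylinders gives $\int_{C_n}\iota^2=O(|C_n|)$. Since $\iota\neq0$ only on a set of measure $o(|C_n|)$, the Cauchy--Schwarz inequality gives $\int_{C_n}|\iota|=o(|C_n|)$. By Proposition \ref{derivative}, $A'(\alpha)=0$.
\end{proof}

\begin{proof}[\textbf{The density condition is necessary}]
Suppose that $A'(\alpha)$ exists. For fixed $W$ we have $|D(S_nW)|\asymp|C_n|$, so the difference quotient of $A$ on $D(S_nW)$ tends to $A'(\alpha)$. That is,
\begin{equation}\label{quotient}
\iota(S_nW)\cdot\big(\text{mean of }w\text{ on }D(S_nW)\big)\to-A'(\alpha).
\end{equation}

Assume first that $\alpha$ is purely periodic, with shortest even period $S$. By Proposition \ref{cusp}, $\sigma(S)=0$. For $0<j<|S|$, either $G^j\alpha>\alpha$, or $G^j\alpha=\alpha$ and $G^j$ reverses orientation. So $k=|S|$ and $\iota=0$ immediately to the left of $\alpha$. Thus $A'(\alpha)=0$. As $\iota$ takes integer values, the conclusion follows from (\ref{quotient}), (\ref{w}) and (\ref{density}).

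Now assume that $\alpha$ is not purely periodic. Then $w$ is continuous at $\alpha$. By (\ref{quotient}), the number $c=-A'(\alpha)/w(\alpha)$ is an integer, and both sides of (\ref{density}) hold for it. We must show that $c=0$.

Since $G^j\alpha>\alpha$ for all $j\ge1$, we have $k(t)\to\infty$ as $t\to\alpha$. For irrational $t\in D(S_n)$ we have $k(t)\in\NN$, so $\NN$ is infinite. By (\ref{exit}), $\sigma_n(\alpha)=c$ for all large $n\in\NN$. Let $n'$ denote the successor of $n$ in $\NN$.

\medskip
\emph{Case 1: $n'-n$ is bounded along a subsequence.} By (\ref{exit}), $D(S_{n'})\subset B_n$. So along this subsequence $G^nB_n\supset[e_n,e_n+\eta]$ for a fixed $\eta>0$. Note that $e_n\to\alpha$.

For almost every $x\in(\alpha,\alpha+\eta)$, the point $t_n=S_n\cdot x$ therefore belongs to $B_n$ for large $n$ in the subsequence. Moreover $t_n\to\alpha$, and the orbit of $x$ avoids $\alpha$, so eventually $s_{t_n}(x)=s_\alpha(x)$. By (\ref{cocycle}),
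\[
\iota(t_n)=c+(-1)^ns_\alpha(x)
\]
for these $n$. On the other hand, $\iota(t_n)\to c$ in measure as a function of $x$, by (\ref{density}) and (\ref{dist}). Hence $s_\alpha=0$ almost everywhere on $(\alpha,\alpha+\eta)$. Trivially $s_\alpha=0$ on $(0,\alpha)$.

For almost every $x>\alpha$ we have $k(x)\le k_\alpha(x)$, and so
\begin{equation}\label{descent}
s_\alpha(x)=\iota(x)\pm s_\alpha(G^{k(x)}x),\qquad G^{k(x)}x<x .
\end{equation}
It follows that $\iota=0$ almost everywhere on $(\alpha,\alpha+\eta)$. Thus $c=0$, and $h$ is constant on $[\alpha,\alpha+\eta]$.

\medskip
\emph{Case 2: $m=n'-n$ tends to infinity.} By Lemma \ref{branch}, no index $j$ with $n\le j\le n'-3$ is branching. Since $e_n\in\E\cap C_n$, induction on $j$ gives $e_n\in C_{n'-2}$. Hence $a_{n+i}=a_i$ for $1\le i\le m-2$.

The word $V=(a_{n+1},\dots,a_{n'})$ is thus of the form $S_{m-2}W$ with $|W|=2$. For large $n$ we get $\iota(V)=c$ from (\ref{density}), and also
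\[
\sigma(V)=\pm(\sigma_{n'}(\alpha)-\sigma_n(\alpha))=0 .
\]
It remains to see that $\iota(V)=\sigma(V)$, and for this it suffices that $k=m$ on $D(V)$.

Let $x\in D(V)$ be irrational, and let $t=S_n\cdot x\in D(S_{n'})$, so that $k(t)=n'$. If $j=k(x)<m$, then $t\le G^jx<x$. Both $t$ and $x$ lie in $C_{m-2}$, so $G^jx$ does too. But the digit of $G^jx$ in position $m-j+1$ exceeds $N$, which forces $j\le2$. This is impossible for large $n$, because $x\to\alpha$. Hence $k(x)=m$ and $c=0$.
\end{proof}

\begin{proof}[\textbf{Proof of (ii)}]
Let $h$ be differentiable at $\alpha\in\Sing$. There are only countably many periodic $\alpha$. In Case 1, $\alpha$ is the left endpoint of a maximal interval on which $h$ is constant, and there are countably many of these too.

In Case 2, the branching indices have density zero, by Lemma \ref{branch}. Whether $n$ is branching depends only on the word $S_n$. If it is not, then $S_n$ determines $a_{n+1}$. If it is, there are at most $N$ choices for $a_{n+1}$.

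Fix $N$, $\varepsilon$ and $n_0$. Consider the points of $\E$ with $a_1=N$ which, for every $n\ge n_0$, have at most $\varepsilon n$ branching indices below $n$. For each such $n$ they are covered by at most $N^{\varepsilon n}$ cylinders of rank $n$, each of length at most $2^{1-n}$. So they form a set of dimension at most $\varepsilon\log N/\log2$. Take the union over $n_0$, let $\varepsilon\to0$, and then take the union over $N$.
\end{proof}

\subsection{Proof of Theorem \ref{differentiability}(iii)}

Our example is modelled on the combinatorics of the Fibonacci unimodal map \cite{LyM}. Define words by
\begin{gather*}
U_0=(2),\quad V_0=(1,1),\quad U_1=(3,2,1),\quad V_1=(3,3),\\
U_{j+1}=U_jV_{j-1},\qquad V_{j+1}=U_jU_{j-1}\qquad(j\ge1).
\end{gather*}
By induction, $U_j$ and $V_j$ are the odd and even expansions of one rational $r_j$, their lengths differ by $1$, and $\sigma(U_j)=\sigma(V_j)=0$. Let
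\[
\alpha=\lim_{j\to\infty}r_j=[0;3,2,1,1,1,3,3,3,2,1,2,\dots]<\tfrac3{10}.
\]
For $j\ge1$ we have $\alpha=U_j\cdot c_j$, where $c_j=[0;V_{j-1}V_jV_{j+1}\cdots]=V_{j-1}\cdot c_{j+1}$. Put $\theta_j=[0;\overline{V_j}]$.

The cylinders $C(U_j)$ and $C(V_j)$ are adjacent to $r_j$, on the left and on the right respectively, and $C(V_{j+1})$ lies to the left of $r_j$. Therefore
\begin{equation}\label{order}
\theta_{j+1}<r_j<c_{j+1}<\theta_j\quad(j\ge0),\qquad\theta_1<\tfrac13 .
\end{equation}

\medskip
\emph{Step 1: $\alpha\in\E$.} Call a pair $(Z,y)$ \emph{admissible} if $G^i(Z\cdot y)\ge\alpha$ for $0\le i<|Z|$. The pairs $(U_0,y)$ and $(V_0,y)$ are always admissible. We claim that, for $j\ge1$, the pair $(U_j,y)$ is admissible when $0<y\le c_j$, and the pair $(V_j,y)$ is admissible when $0<y\le c_{j+1}$.

For $j=1$ this is checked directly, using $c_2<\frac13$. For the inductive step, recall that the $c_j$ decrease. If $y\le c_{j+1}$, then $U_{j+1}\cdot y=U_j\cdot(V_{j-1}\cdot y)$ with $V_{j-1}\cdot y\le c_j$. If $y\le c_{j+2}$, then $V_{j+1}\cdot y=U_j\cdot(U_{j-1}\cdot y)$ with $U_{j-1}\cdot y<r_{j-1}<c_j$. In both cases the two constituent pairs are admissible by induction, which proves the claim. Taking $y=c_j$ for all $j$ shows that $\alpha\in\E$.

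\medskip
\emph{Step 2: $h$ is not constant on any interval $(\alpha,\alpha+\eta)$.} For irrational $y\in(\frac4{13},\frac13)$ we have $k_\alpha(y)=1$ and $s_\alpha(y)=1$. By Step 1 and (\ref{order}), the pair $(U_jU_{j-1}\cdots U_1,y)$ is admissible. So $s_\alpha=\pm1$ on the intervals $U_j\cdots U_1\cdot(\frac4{13},\frac13)$, which converge to $\alpha$ from the right.

If $\iota$ vanished almost everywhere on $(\alpha,\alpha+\eta)$, then so would $s_\alpha$, by (\ref{descent}) and induction on $k_\alpha$. This is a contradiction.

\medskip
\emph{Step 3: neutral intervals have density $1$ at $\alpha$.} We verify (\ref{density}) with $c=0$. Fix $W$, and choose $j\ge5$ with $|U_{j-3}|\ge|W|+4$. Let $n$ be large, and let $t\in D(S_nW)$ be irrational, so that $k(t)\le n+|W|$. We use three facts.

(a) \emph{For $1\le i\le j+3$, every irrational $x\in[t,\theta_i)$ equals $Z\cdot x'$, with $Z\in\{U_i,V_i\}$ and $x'<\theta_{i-1}$.} If $x>r_i$, then $x=V_i\cdot x'$ with $x'<\theta_i$. If $x<r_i$, then $x=U_i\cdot x'$ with $x'\le G^{|U_i|}t$. For large $n$ this last number is close to $c_i<\theta_{i-1}$.

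(b) \emph{Suppose that $t=Z\cdot x$, where $x<\frac13$ and $Z$ is a concatenation of words $U_i,V_i$ with $i\ge1$. If $k(t)\le|Z|$, then $\iota(t)=0$.} Indeed, $Z$ is a concatenation of the blocks $(3,2,1)$, $(3,3)$, $(3,2,1,1,1)$ and $(3,2,1,2)$. An iterate of $t$ that starts strictly inside a block begins with $1$, with $2$, or with $(3,b)$ for some $b\ge3$. So it exceeds $\frac3{10}>t$. Hence $k(t)$ falls at the end of a block, and every block has $\sigma=0$.

(c) \emph{There are $p\le n$ and $i\in[j,j+3]$ such that $n-p\le|U_i|$, and $S_p$ is a concatenation of words $U_l$ with $l\ge j$ whose last factor is $U_i$.} Since $U_{l+1}=U_lU_{l-2}U_{l-3}$ for $l\ge3$, the expansion of $\alpha$ is a concatenation of $U_j,\dots,U_{j+3}$. So $S_n$ consists of complete factors followed by a proper prefix $Y$ of $U_{j+3}$. If $|Y|<|U_j|$, let $p=n-|Y|$. Otherwise let $U_i$ be the longest of these words that is a prefix of $Y$, and let $p=n-|Y|+|U_i|$. Then $n-p<|V_{i-1}|\le|U_i|$.

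Suppose now that $\iota(t)\ne0$. By (b), whenever $t=Z\cdot x$ as in (b), we have $k(t)>|Z|$ and hence $x\ge t$. Start at position $p-|U_i|$, where the remainder lies in $C(U_i)$ and is thus below $\theta_i$. By (\ref{order}) we can apply (a) four times, with indices $i$, $i-1$, $i-2$, $i-3$. The first word obtained is $U_i$, and the last remainder is below $\theta_{i-4}<\frac13$. Since $|U_i|\le|U_{i-1}|+|U_{i-2}|+1$, we get
\[
k(t)>p+|U_{i-1}|+|U_{i-2}|+|U_{i-3}|-3\ge p+|U_i|+|U_{i-3}|-4\ge n+|W| .
\]
This contradiction shows that $\iota(S_nW)=0$.

\medskip
By Steps 1 and 3 and part (i), $h'(\alpha)=0$. By Step 2 there are non-neutral intervals arbitrarily close to $\alpha$ on its right, and by Step 3 none of them has $\alpha$ as an endpoint. So their right endpoints accumulate at $\alpha$, and $\alpha\in\Sing$.\qed

\section{Appendix}

\subsection{Matching intervals}\label{app:matching}

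\begin{proof}[\textbf{Proof of Lemma \ref{matching}}]
Let $k=k(t)$. The set $K=\{z\in C(S):G^kz<z\}$ is the open interval between $[0;S]$ and $e=[0;\overline S]$, and it contains $t$.

Suppose that one of the inequalities $G^jz\ge z$, $1\le j<k$, fails somewhere on $K$. By continuity, there is a point $z\in K$ at which all of them hold and one is an equality. Such a point is periodic and belongs to $\E$, which contradicts $G^kz<z$. So the exit time equals $k$ throughout $K$. By continuity $G^je\ge e$ for $j<k$, hence $e\in\E$. For $S=(1)$ we obtain $K=(g,1)$ and $\iota=-1$.

Now let $r\in(0,1)$ be rational, with expansions $S'=(b_1,\dots,b_n)$, where $b_n\ge2$, and $S''=(b_1,\dots,b_n-1,1)$. Note that $\sigma(S')=\sigma(S'')$, and that the cylinders $C(S')$ and $C(S'')$ lie on opposite sides of $r$. For $1\le j<n$, the map $G^j$ is continuous at $r$ and $G^jr\ne r$.

If $G^jr<r$ for some such $j$, then the exit time and the corresponding word are constant near $r$, so $r$ lies inside one of the intervals $K$. Otherwise, near $r$ the exit time equals $n$ in $C(S')$ and $n+1$ in $C(S'')$. This second alternative must occur when $r$ is the rational endpoint of some $K$. The two intervals $K$ attached to $S'$ and $S''$ then form, together with $r$, an interval that misses $\E$ and has both endpoints in $\E$. On it $\iota=\sigma(S')$. These intervals and $(g,1)$ cover $(0,1)\setminus\E$, which proves the lemma.
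\end{proof}

\subsection{The maximal inequality}\label{app:maximal}

\begin{proof}[\textbf{Proof of Lemma \ref{maximal}}]
We write $\sigma_m$ as a martingale plus small terms, by subtracting an explicit coboundary. Regard Lebesgue measure as a probability. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $a_1,\dots,a_n$, and put $y_0=0$, $y_n=1/(a_n+y_{n-1})$. By (\ref{dist}),
\[
\mathbb P(a_{n+1}\ge m\mid\mathcal F_n)=\frac{1+y_n}{m+y_n} .
\]
Hence $b_i=\min(a_i,N)$ satisfies
\[
\mathbb E(b_{n+1}\mid\mathcal F_n)=(1+y_n)\log N+O(1),\qquad\mathbb E(b_{n+1}^2\mid\mathcal F_n)\le4N .
\]
For $F(y)=1+y-1/(1+y)$ we compute
\begin{align*}
\mathbb E(F(y_{n+1})\mid\mathcal F_n)&=(1+y_n)\sum_{a\ge1}\Big(\frac1{(a+y_n)^2}-\frac1{(a+1+y_n)^2}\Big)\\
&=\frac1{1+y_n}=1+y_n-F(y_n).
\end{align*}
So the variables
\[
\xi_i=b_i-2-\big(F(y_{i-1})+F(y_i)\big)\log N
\]
satisfy $\mathbb E(\xi_i\mid\mathcal F_{i-1})=O(1)$ and $\mathbb E(\xi_i^2\mid\mathcal F_{i-1})=O(N)$.

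Let $\tau$ be the first index with $a_\tau>N$. It is a stopping time, and $\mathbb E\tau\le N+1$. Consider the martingale
\[
Z_m=\sum_{i\le m}(-1)^{i-1}\big(\xi_i-\mathbb E(\xi_i\mid\mathcal F_{i-1})\big).
\]
The terms containing $F$ telescope in the alternating sum, so for $m<\tau$
\[
\sigma_m=Z_m+O(m)+O(\log N).
\]
By Doob's $L^2$ inequality, $\mathbb E\max_{m\le\tau}Z_m^2=O(N\,\mathbb E\tau)=O(N^2)$. Therefore $\mathbb E M_N=O(N)$.
\end{proof}

\end{document}
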